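\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\Tor{\mathsf{T}}
\newcommand\LL{\mathfrak{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{Spectral minimal partitions: averaged energies and the remainder in the honeycomb asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider partitions of a planar domain, or of a flat torus, into a large number $k$ of domains. Y.~Zhang (2026) has shown that regular hexagons asymptotically minimize the largest of the first Dirichlet eigenvalues. We prove a localized form, with no loss in the constant, of the inequality on which his theorem rests. We deduce that hexagons are also asymptotically optimal for the mean of the $\theta k$ largest eigenvalues, with $\theta>0$ universal. For this energy and for the maximum, we show that the remainder is positive and of exact order $\sqrt k$ in every Lipschitz domain, whereas it is $O(k^{1/3})$ on every flat torus. We also disprove two of the three equalities conjectured by V.~Bonnaillie-No\"el and C.~L\'ena for the square torus, and prove the third for simply connected domains. The honeycomb conjecture for the mean of all the eigenvalues is not settled here.
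\end{abstract}

\section{Introduction}
\subsection{Motivation}

Numerical computations of optimal spectral partitions produce hexagonal patterns, both in planar domains and on flat tori \cite{BBO,BL}. The central problem of the subject is to explain this. In this paper we study two questions: for which energies is the honeycomb asymptotically optimal, and how does the ambient domain enter the next term of the asymptotics?

Let $M$ be a bounded open subset of $\RR^2$ or a two-dimensional flat torus. For an open set $D\subset M$, we write $|D|$ for its area and $\lambda_1(D)$ for the first eigenvalue of its Dirichlet Laplacian.

\begin{defin}
A \emph{$k$-partition} of $M$ is a family $\mathcal D=(D_i)_{1\le i\le k}$ of non-empty, connected, pairwise disjoint open subsets, called its \emph{domains}. For $1\le n\le k$, we denote by $\Lambda_k^{(n)}(\mathcal D)$ the arithmetic mean of the $n$ largest numbers among the $\lambda_1(D_i)$, and we set
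\[
\LL_k^{(n)}(M)=\inf_{\mathcal D}\Lambda_k^{(n)}(\mathcal D)\,.
\]
\end{defin}

These energies are non-increasing in $n$. The case $n=1$ is the minimal energy $\LL_k(M)$ of B.~Helffer, T.~Hoffmann-Ostenhof and S.~Terracini \cite{HHT}. The case $n=k$ is the problem of L.~Caffarelli and F.-H.~Lin \cite{CL}.

\subsection{Large partitions}

Let $\Gamma\simeq 18.59$ be the first eigenvalue of the regular hexagon of unit area. The honeycomb conjecture asserts that $|M|\,\LL_k^{(n)}(M)/k$ tends to $\Gamma$, for $n=1$ and for $n=k$ (see \cite{BH,CL}). For convex domains $D_i$, it was reduced in \cite{BFVV} to a question on polygons, answered by the polygonal Faber--Krahn inequality \cite{Li,Wang}. For arbitrary domains, the case $n=1$ is the subject of a recent preprint by Y.~Zhang.

\begin{thm}[\cite{Zhang}]\label{thmZhang}
For every bounded open set $\Omega\subset\RR^2$, $|\Omega|\,\LL_k(\Omega)/k\to\Gamma$ as $k\to\infty$.
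\end{thm}

When $\Omega$ is a convex polygon, it is also shown in \cite{Zhang} that $|\Omega|\LL_k(\Omega)-\Gamma k$ is bounded from below by a constant.

For $n=k$, the limit exists \cite{GL} but its value is unknown. Y.~Cen \cite{Cen} has proved that the corresponding remainder is $O(\sqrt k)$ in Lipschitz domains. He obtains a matching lower bound for the square and for one smooth domain, and leaves the general case open.

\subsection{Summary of the results}

Our main result is the following.

\begin{thm}\label{thmMain}
There exist universal constants $\theta,c,C>0$ with the following property. If $\Omega\subset\RR^2$ is a bounded Lipschitz domain, then for $k\ge k_0(\Omega)$ and $1\le n\le\theta k$,
\begin{equation}\label{eqMain}
c\,\Per(\Omega)\sqrt{\frac{k}{|\Omega|}}\ \le\ |\Omega|\,\LL_k^{(n)}(\Omega)-\Gamma k\ \le\ C\,\Per(\Omega)\sqrt{\frac{k}{|\Omega|}}\,.
\end{equation}
If $\Omega$ is convex, the lower bound holds with $k_0$ independent of $\Omega$.
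\end{thm}

This goes beyond Theorem \ref{thmZhang} in two ways. First, the sharp constant $\Gamma$ is obtained for an energy that averages over a positive proportion of the domains. Deleting the $\theta k$ worst domains and applying Theorem \ref{thmZhang} would only give $(1-\theta)\Gamma$. Second, the sign and the order of the remainder are determined. In particular, the P\'olya-type inequality $\LL_k(\Omega)>\Gamma k/|\Omega|$ holds for all convex domains as soon as $k$ exceeds a universal threshold.

The term of order $\sqrt k$ is absent on flat tori.

\begin{thm}\label{thmTorus}
Let $\Tor$ be a flat torus. For $k\ge k_0(\Tor)$ and $1\le n\le\theta k$,
\[
0\le|\Tor|\,\LL_k^{(n)}(\Tor)-\Gamma k\le C(\Tor)\,k^{1/3}\,.
\]
\end{thm}

Our value of $\theta$ is very small. Under a bound on the areas, we can come much closer to the full mean.

\begin{thm}\label{thmExplicit}
Let $\Omega$ be a rectangle, let $\alpha\ge1$, and let $\mathcal D$ be a $k$-partition of $\Omega$ whose domains have area at most $\alpha|\Omega|/k$. Then
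\begin{enumerate}[\upshape i.]
\item $\Lambda_k^{(n)}(\mathcal D)\ge\Gamma k/|\Omega|$ whenever $n\le\dfrac{6k}{11\alpha}$\,;
\item $(1-\eps)\Lambda_k^{(k)}(\mathcal D)+\eps\Lambda_k^{(1)}(\mathcal D)\ge\Gamma k/|\Omega|$, where $\eps=\Big(\dfrac{2\pi}{3\sqrt3}-1\Big)\Big(\dfrac{11\alpha}{6}-1\Big)$.
\end{enumerate}
\end{thm}

Thus, among partitions into domains of equal area, the honeycomb asymptotically minimizes $0.825$ times the mean plus $0.175$ times the maximum.

We finally consider the square torus $\Tor(1,1)=\RR^2/\ZZ^2$. It is conjectured in \cite[Section 4]{BL} that two explicit tilings by hexagons with straight sides are minimal for $k=3$ and $k=4$, and that the tiling by five squares, of energy $10\pi^2$, is minimal for $k=5$.

\begin{prop}\label{propSquare}
No edge-to-edge tiling of $\Tor(1,1)$ by hexagons with straight sides and angles $2\pi/3$ is minimal for $\LL_k$. On the other hand, every $5$-partition of $\Tor(1,1)$ into simply connected domains satisfies $\Lambda_5^{(1)}\ge10\pi^2$.
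\end{prop}

Let us state clearly what is not proved. We do not reach $n=k$, so the conjecture of Caffarelli and Lin remains open. We do not show that minimal partitions are geometrically close to the honeycomb. The lower bounds in Theorems \ref{thmMain}--\ref{thmExplicit} rely on the single-cell inequality of \cite{Zhang}, whose proof is computer-assisted and which we use as stated there.

In Section \ref{secCell} we recall this inequality, prove Theorem \ref{thmExplicit}, and establish the localized inequality, which is the main step. Section \ref{secBoundary} contains a packing inequality with a boundary term and the proof of Theorem \ref{thmMain}. Section \ref{secTori} is devoted to tori. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

\section{The single-cell inequality}\label{secCell}

\subsection{The functional of Zhang}

The definitions in this subsection come from \cite[Section 1.2]{Zhang}. For $q\in(0,1)$, let
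\[
\tau=\tau(q)=\pi q(1-q)\big(0.2545-0.0695(1-q)^2\big)\,.
\]
We call \emph{test set} a non-empty, bounded, connected open set $U\subset\RR^2$, and we write $K=\conv\overline U$. For a convex polygon $P$ with $n(P)$ sides, we set
\[
v_q(U,P)=|U|-|K\cap P|+q|P|+\tau\,(n(P)-6)\,,\qquad v_q(U)=\inf_P v_q(U,P)\,.
\]
For a bounded open set $D$, let $F_q(D)$ be the supremum of $\sum_a v_q(U_a)$ over the finite, possibly empty, families of disjoint test sets contained in $D$. It depends continuously on $q$.

\begin{thm}[{\cite[(1.6), (1.7), Lemma 1 and Proposition A]{Zhang}}]\label{thmCell}
There is an absolutely continuous function $p$ on $[0,1]$, with $p(1)=0$ and $W=-p'>0$, such that
\begin{equation}\label{eqW}
\int_0^1 qW(q)\,dq=1\,,\qquad \int_0^z p(1-t)\,dt\ge\frac{6z^2}{5+z}\quad(0\le z\le1)\,,
\end{equation}
and such that $Z(D):=\int_0^1W(q)F_q(D)\,dq$ is at least $\Gamma$ whenever $\lambda_1(D)<1$.
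\end{thm}

The function $p$ is decreasing, and the inequality in \eqref{eqW} is an equality at $z=1$. Comparing derivatives at that point gives the second of the following bounds, and monotonicity gives the first:
\begin{equation}\label{eqp}
\int_{1-z}^1W=p(1-z)\ge z\,,\qquad \int_0^1W=p(0)\le\frac{11}{6}\,.
\end{equation}
Taking for $P$ a small triangle, and using $|K\cap P|-q|P|\le(1-q)|K|$, we have
\begin{equation}\label{eqv}
|U|-(1-q)|K|-3\tau\ \le\ v_q(U)\ \le\ |U|-3\tau\,.
\end{equation}
The functionals $F_q$ and $Z$ are non-decreasing for inclusion. We need three further properties.

\begin{lem}\label{lemZ}
Let $D$ be a bounded open set.
\begin{enumerate}[\upshape i.]
\item For $t\ge1$, $Z(\sqrt t\,D)\le Z(D)+\frac{11}{6}(t-1)|D|$.
\item $Z(D)\ge\Gamma-\frac{11}{6}|D|\,(\lambda_1(D)-1)_+$\,.
\item If $D$ is connected and lies in a disk of radius $R\ge1$, then for any open, possibly empty, $D'\subset D$,
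\[
Z(D)\ge Z(D')+\frac{|D\setminus D'|^2}{24R^2}\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $n(P)\ge3$, we have $v_q(\sqrt t\,U,\sqrt t\,P)\le t\,v_q(U,P)+3(t-1)\tau$. By \eqref{eqv}, this gives
\[
v_q(\sqrt t\,U)\le v_q(U)+(t-1)(v_q(U)+3\tau)\le v_q(U)+(t-1)|U|\,.
\]
We obtain i by summing over a family and using \eqref{eqp}. For ii, we apply i and Theorem \ref{thmCell} with $t>\max(1,\lambda_1(D))$, and let $t$ decrease to this value.

For iii, let $m=|D\setminus D'|$. We use $D$ itself as a test set. Since $F_q(D')\le|D'|$ and $3\tau\le2.4(1-q)$, \eqref{eqv} gives
\[
F_q(D)-F_q(D')\ge m-6(1-q)R^2\,.
\]
The left-hand side is always non-negative, and it is at least $m/2$ when $1-q\le m/(12R^2)$. We conclude with \eqref{eqp}.
\end{proof}

\subsection{Proof of Theorem \ref{thmExplicit}}

We use the fact that, for disjoint open subsets $G_i$ of a rectangle $\Omega'$,
\begin{equation}\label{eqRect}
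\sum_iZ(G_i)\le|\Omega'|\,.
\end{equation}
This is essentially \cite[Lemma 2]{Zhang}, and we recover it at the end of Section \ref{subsecPacking}. Let $\mu_i=\lambda_1(D_i)$.

Let $s$ be the $n$-th largest of the $\mu_i$. Applying \eqref{eqRect} and Lemma \ref{lemZ}.ii to the sets $\sqrt s\,D_i$, we get
\[
\Gamma k\le s|\Omega|+\frac{11}{6}\sum_i|D_i|(\mu_i-s)_+\le s|\Omega|+\frac{11\alpha n}{6k}\,|\Omega|\,\big(\Lambda_k^{(n)}(\mathcal D)-s\big)\,.
\]
This proves i.

Let $\kappa=2\pi/(3\sqrt3)-1$. By a theorem of E.~Sas \cite{Sas}, every convex body $K$ contains a convex polygon with at most six sides and area at least $|K|/(1+\kappa)$. Hence $(1-q)|K|\le(1+\kappa)(|U|-v_q(U))$ for every test set. For $t\ge1$, it follows that
\[
v_q(\sqrt t\,U)\ge v_q(U)+(t-1)\big(|U|-(1-q)|K|\big)\ge v_q(U)+(t-1)\big((1+\kappa)v_q(U)-\kappa|U|\big)\,.
\]
Let $\bar\mu$ be the mean of the $\mu_i$ and $\bar\mu+d$ their maximum. We apply this inequality to the test sets in $\sqrt{\mu_i}\,D_i$, with $t=(\bar\mu+d)/\mu_i$. Since $Z(\sqrt{\mu_i}\,D_i)\ge\Gamma$, we obtain
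\[
Z\big(\sqrt{\bar\mu+d}\;D_i\big)\ge\Gamma\Big(1+(1+\kappa)\Big(\frac{\bar\mu+d}{\mu_i}-1\Big)\Big)-\frac{11\kappa}{6}(\bar\mu+d-\mu_i)|D_i|\,.
\]
We sum over $i$, and use \eqref{eqRect} and the convexity of $1/\mu$. This gives
\[
\frac{\Gamma k}{|\Omega|}\le\bar\mu\;\frac{\bar\mu+(1+\frac{11}{6}\kappa\alpha)d}{\bar\mu+(1+\kappa)d}\le\bar\mu+\kappa\Big(\frac{11\alpha}{6}-1\Big)d\,,
\]
which is ii.\qed

\subsection{Localization}

Theorem \ref{thmCell} gives no control on the size of the test sets, and the constant in Lemma \ref{lemZ}.ii depends on the area. One cannot simply truncate a domain, since any truncation may raise its eigenvalue. The next result shows that a bounded part of the domain nevertheless carries the whole value $\Gamma$. On a torus, we identify the subsets of an embedded disk with planar sets.

\begin{thm}\label{thmLocal}
There exists a universal constant $L$ with the following property. Let $X$ be the plane, or a flat torus with injectivity radius larger than $L$. Any bounded open set $D\subset X$ with $\lambda_1(D)\le1$ contains one or two disjoint connected open sets $G_j$, each lying in a disk of radius $L$, such that $\sum_jZ(G_j)\ge\Gamma$.
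\end{thm}

We start with a rough version. Let $R_0=24$ and $\eta=R_0^{-2}$. We shall take $L$ much larger than $R_0$.

\begin{lem}\label{lemHalf}
Any open set $D\subset X$ with $\lambda_1(D)\le1+\eta$ contains a connected open set $G$, lying in a disk of radius $R_0$, with $Z(G)\ge\Gamma/2$.
\end{lem}

\begin{proof}
We use the averaging argument of E.~Lieb \cite{Lieb}, as is done in \cite{Zhang}. Let $f\in C_c^\infty(D)$ be normalized in $L^2$, and let $g_x$ be the normalized ground state of the disk $B_{R_0}(x)$. Then
\[
\int_X\|fg_x\|^2dx=1\,,\qquad\int_X\|\nabla(fg_x)\|^2dx=\|\nabla f\|^2+j_{0,1}^2\,\eta\,.
\]
Since $j_{0,1}^2<6$, some component $G$ of some $D\cap B_{R_0}(x)$ satisfies $\lambda_1(G)\le1+7\eta$. If $|G|\le\frac23R_0^2$, Lemma \ref{lemZ}.ii gives $Z(G)\ge\Gamma-9$. Otherwise, Lemma \ref{lemZ}.iii with $D'=\emptyset$ gives $Z(G)\ge R_0^2/54>10$. Both bounds exceed $\Gamma/2$.
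\end{proof}

The idea is now that, if the conclusion of Theorem \ref{thmLocal} fails, the area removed by a truncation is controlled by the increase of the eigenvalue, which is in turn controlled by a high power of that area. The iteration is in the spirit of the boundedness proofs for shape subsolutions \cite{Bucur}.

\begin{proof}[Proof of Theorem \ref{thmLocal}]
We assume that the conclusion fails for $D$, and reach a contradiction when $L$ is large. No constant below depends on $L$ or $D$.

\smallskip
\emph{Step 1: exponential decay.} Let $G_0\subset D$ be given by Lemma \ref{lemHalf}. We take the center of its disk as the origin, and write $|x|$ for the distance to it and $B_R=\{|x|<R\}$. By Lemma \ref{lemHalf} and our assumption,
\begin{equation}\label{eqOutside}
\lambda_1(G)>1+\eta\quad\text{for every open set $G\subset D$ disjoint from $G_0$.}
\end{equation}
Let $u$ be a normalized first eigenfunction of $D$. For any Lipschitz function $\zeta$, testing the equation with $\zeta^2u$ gives
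\begin{equation}\label{eqIMS}
\int|\nabla(\zeta u)|^2\le\int\zeta^2u^2+\int|\nabla\zeta|^2u^2\,.
\end{equation}
If $\zeta$ vanishes outside $B_L$, the same inequality holds with the integrals restricted to any union of components of $D\cap B_L$.

Let $T(R)=\int_{|x|>R}u^2$. For $R\ge R_0$, we take $\zeta$ radial, increasing linearly from $0$ at $R$ to $1$ at $R+2R_0$. Then \eqref{eqOutside} and \eqref{eqIMS} give $T(R+2R_0)\le T(R)/4$. Therefore $T(R)\le Ce^{-cR}$.

For $R\in[L-1,L]$, let $A_R$ be the component of $D\cap B_R$ that contains $G_0$, and let
\[
e(R)=(\lambda_1(A_R)-1)_+\,.
\]
The function $e$ is non-increasing. Cutting $u$ off between $L-2$ and $L-1$, we get $\lambda_1(D\cap B_R)\le1+Ce^{-cL}$, which is less than $1+\eta$ for $L$ large. By \eqref{eqOutside},
\begin{equation}\label{eqStart}
\lambda_1(A_R)=\lambda_1(D\cap B_R)\qquad\text{and}\qquad e(R)\le Ce^{-cL}\,.
\end{equation}
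Let us also apply \eqref{eqOutside} and \eqref{eqIMS} to $G=(D\cap B_L)\setminus A_L$, with a cut-off between $L-1$ and $L$. We obtain $\eta\int_{G\cap B_{L-1}}u^2\le T(L-1)$. For $L$ large, we thus have
\begin{equation}\label{eqMass}
\int_{A_L\cap B_{L-1}}u^2\ge\frac12\,.
\end{equation}

\smallskip
\emph{Step 2: the eigenvalue controls the area.} Let $m(R)=|A_L\setminus A_R|$. By our assumption and Lemma \ref{lemZ},
\[
\Gamma>Z(A_L)\ge Z(A_R)+\frac{m(R)^2}{24L^2}\ge\Gamma-2\pi L^2e(R)+\frac{m(R)^2}{24L^2}\,.
\]
Hence, for all $R\in[L-1,L]$,
\begin{equation}\label{eqArea}
e(R)>0\qquad\text{and}\qquad m(R)^2\le CL^4e(R)\,.
\end{equation}
In particular $m(R)\le1$ for $L$ large, by \eqref{eqStart}.

\smallskip
\emph{Step 3: the area controls the eigenvalue.} Let $L-1\le R<R+h\le L$. For $0\le i\le3$, let
\[
N_i=\{R+ih/7<|x|<R+h-ih/7\}\,,\qquad S_i=\int_{A_L\cap N_i}u^2\,.
\]
The set $A_L\cap N_0$ has area at most $m(R)\le1$. If it is not empty, the Faber--Krahn inequality shows that its first eigenvalue is at least $1+1/m(R)$. We apply \eqref{eqIMS} on $A_L$, with $\zeta=1$ on $N_{i+1}$, $\zeta=0$ outside $N_i$, and $|\nabla\zeta|\le7/h$. This gives $S_{i+1}\le49\,m(R)h^{-2}S_i$, so that $S_3\le Cm(R)^3h^{-6}$.

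We now cut the restriction of $u$ to $A_L$ off across $N_3$, keeping the inner part. By \eqref{eqIMS}, \eqref{eqStart} and \eqref{eqMass}, $e(R+h)\le Ch^{-2}S_3$. Together with \eqref{eqArea}, this yields
\[
e(R+h)\le CL^6h^{-8}e(R)^{3/2}\,.
\]

\smallskip
\emph{Step 4: iteration.} The numbers $e_j=e(L-2^{-j})$ satisfy $e_{j+1}\le C_1L^62^{8j}e_j^{3/2}$, with $C_1$ universal. By \eqref{eqStart}, we can choose $L$ so that $C_1L^6e_0^{1/2}\le2^{-16}$. By induction, $e_j\le2^{-16j}e_0$ for all $j$. Thus $e(L)=0$, which contradicts \eqref{eqArea}.
\end{proof}

From now on $L$ is fixed, and we set $\beta=4\pi L^2$.

\begin{cor}\label{corLocal}
Let $X$ be as in Theorem \ref{thmLocal}. Any bounded open set $D\subset X$ with $\lambda_1(D)=\mu>0$ contains one or two disjoint connected open sets $G_j$, each lying in a disk of radius $L$, such that
\[
\sum_jZ(G_j)\ge\Gamma-\beta\,(1-1/\mu)_+\,.
\]
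\end{cor}

\begin{proof}
If $\mu>1$, we apply Theorem \ref{thmLocal} to $\sqrt\mu\,D\subset\sqrt\mu\,X$ and scale back. The resulting sets have total area at most $2\pi L^2/\mu$, and Lemma \ref{lemZ}.i gives the result.
\end{proof}

\section{The boundary term}\label{secBoundary}

\subsection{Packing in a polygonal region}\label{subsecPacking}

We call \emph{polygonal region} the interior $\Pi$ of a finite union of closed convex polygons. Its boundary is the union of $m(\Pi)$ segments, called \emph{walls}, which meet only at their endpoints. We measure its boundary by
\[
\ell(\Pi)=\int_\RR\#\big\{\text{components of $\Pi\cap(\{x\}\times\RR)$ of length at least $1$}\big\}\,dx\,.
\]

\begin{prop}\label{propPacking}
Let $(G_j)$ be a finite family of disjoint open subsets of a polygonal region $\Pi$, each of diameter at most $2L$. Then
\[
\sum_jZ(G_j)\le|\Pi|-c\,\ell(\Pi)+C\,m(\Pi)\,.
\]
\end{prop}

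We use the following fact. It is established in the proof of \cite[Lemma 2]{Zhang}, from a lemma of A.~Heppes.

\begin{lem}\label{lemHeppes}
Let $(U_a)$ be a finite family of disjoint test sets and let $\delta>0$. There are pairwise disjoint compact convex sets $H_a\subset\conv U_a$, some of which may be empty, such that $\sum|H_a|\ge\sum|U_a|-\delta$.
\end{lem}

We then enlarge the $H_a$ into polygons and apply Euler's formula. This method goes back to L.~Fejes T\'oth \cite{FT}, and our Step 2 follows the version given in \cite{Zhang}. The new point is that each polygon facing a wall saves one side, and that the bound on the diameters forces such polygons to be numerous.

\begin{proof}[Proof of Proposition \ref{propPacking}]
By \eqref{eqW}, it is enough to prove that, for each $q$ and for disjoint test sets $U_a\subset\Pi$ of diameter at most $2L$,
\begin{equation}\label{eqGoal}
\sum_av_q(U_a)\le q|\Pi|-c\,q\tau^2\,\ell(\Pi)+C\,m\,,\qquad m=m(\Pi)\,.
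\end{equation}

\emph{Step 1: convex bodies.} The test sets whose convex hull contains an endpoint of a wall have total area at most $Cm$. Since $v_q(U)\le|U|$, we can remove them.

Each remaining test set satisfies $\conv U_a\subset\Pi$. Indeed, suppose that the open set $\conv U_a$ meets a wall. Its intersection with the line carrying this wall contains no endpoint, and is therefore included in the wall. But $U_a$ is connected and has points on both sides of the line, so it would meet the wall.

We take the $H_a$ of Lemma \ref{lemHeppes}. If $|H_a|\le3\tau$, then \eqref{eqv} gives
\begin{equation}\label{eqSmall}
v_q(U_a)\le|U_a|-|H_a|\,.
\end{equation}
Let $I$ be the set of the other indices.

\smallskip
\emph{Step 2: polygons.} Let $r\in(0,1)$ be so small that the sets $H_a+B_r$, $a\in I$, are disjoint and contained in $\Pi$. Among the compact convex sets $P_a\supset H_a$ with the same property, we choose a family of maximal total area. We write $\widehat P_a$ for the closure of $P_a+B_r$.

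If $\widehat P_a$ touches another $\widehat P_b$ or a wall, its tangent line at a point of contact separates the two. Moving this line inward by $r$, we get a half-plane containing $P_a$. The set $P_a$ is the intersection of these half-planes, since otherwise we could add to it a nearby point of the intersection, take the convex hull, and increase its area. Thus $P_a$ is a polygon.

We assign each endpoint to a single wall, which does not change the half-planes. Then $n(P_a)$ is at most the number of sets $\widehat P_b$ and of walls touched by $\widehat P_a$.

Let $g_a=v_q(U_a,P_a)-v_q(U_a)\ge0$, and let $d_a$ be the diameter of $P_a$. By \eqref{eqv}, $g_a\ge q|P_a|-|\conv U_a|\ge q|P_a|-C$. The set $H_a$ has area at least $3\tau$ and diameter at most $2L$, so its width is at least $c\tau$ in every direction. Therefore $|P_a|\ge c\tau d_a$, and
\begin{equation}\label{eqDiam}
d_a+2\le\frac{C}{q\tau}\,(1+g_a)\,.
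\end{equation}

\emph{Step 3: polygons facing a wall.} Consider the components counted in $\ell(\Pi)$. From the lower endpoint of each one, we draw a vertical segment of length one, upward. We measure sets of such segments by integrating in $x$.

The segments that meet no $\widehat P_a$ have measure at most $\omega=|\Pi|-\sum_{a\in I}|P_a|$. The segments that first meet a given $\widehat P_a$ have measure at most $d_a+2$, since by convexity there is at most one of them on almost every vertical line. Let $J\subset I$ be the set of indices for which this measure is positive. By \eqref{eqDiam},
\begin{equation}\label{eqEll}
\ell(\Pi)\le\omega+\frac{C}{q\tau}\sum_{a\in J}(1+g_a)\,.
\end{equation}

\emph{Step 4: Euler's formula.} We form a simple graph whose vertices are the indices $a\in I$ and the walls. We join $a$ to the indices and the walls that $\widehat P_a$ touches. If $a\in J$ and $\widehat P_a$ touches no wall, we also join $a$ to the wall from which one of its vertical segments starts.

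This graph is planar. To see it, we represent each wall by a thin triangle based on it and lying outside $\Pi$, and we choose an interior point in each triangle and in each $\widehat P_a$. We draw each edge from these points through a point of contact, or along the initial part of a generic vertical segment. No point of contact is used twice: the $\widehat P_a$ have $C^1$ boundaries, so three of them cannot meet, and two of them cannot meet on $\partial\Pi$.

Let $E$ be the number of edges between two indices, and $E'$ the number of edges between an index and a wall. We have $E'\ge\#J$ and $E+E'\le3(\#I+m)$. Consequently,
\[
\sum_{a\in I}\big(n(P_a)-6\big)\le2E+E'-6\,\#I\le6m-\#J\,.
\]
For $a\in I$, we have $v_q(U_a)\le|U_a|-|H_a|+q|P_a|+\tau(n(P_a)-6)-g_a$. Adding these inequalities and \eqref{eqSmall}, we get
\begin{equation}\label{eqSum}
\sum_av_q(U_a)\le\delta+q|\Pi|+6\tau m-\Big(q\,\omega+\tau\,\#J+\sum_{a\in I}g_a\Big)\,.
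\end{equation}
Since $\tau\le1$, \eqref{eqEll} shows that the term in parentheses is at least $c\,q\tau^2\ell(\Pi)$. Letting $\delta\to0$ gives \eqref{eqGoal}.
\end{proof}

When $\Pi$ is a rectangle, no test set is removed in Step 1, and the derivation of \eqref{eqSum} does not use the bound on the diameters. It gives $\sum Z(G_j)\le|\Pi|+C$ for arbitrary disjoint open subsets. Applying this to a large array of copies of $\Pi$, we obtain \eqref{eqRect}.

\subsection{Proof of Theorem \ref{thmMain}}

We set $\theta=9/\beta$, which is less than $1/2$.

\begin{lem}\label{lemThreshold}
Let $\mathcal D$ be a $k$-partition of $M$ and let $1\le n\le\theta k$. If $M$ is a torus, assume that $k\ge k_0(M)$. Let $s$ be the $n$-th largest of the numbers $\mu_i=\lambda_1(D_i)$. Then $s|M|\ge9k$ and
\[
s|M|+\beta\sum_i(1-s/\mu_i)_+\le|M|\,\Lambda_k^{(n)}(\mathcal D)\,.
\]
\end{lem}

\begin{proof}
At least $k/2$ domains have $\mu_i\le s$, and one of them has area at most $2|M|/k$. The Faber--Krahn inequality, which holds on a flat torus for sets of small enough area, gives $s|M|\ge\pi j_{0,1}^2k/2\ge9k$. In particular $\beta n/s\le|M|$. We conclude by noting that
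\[
\sum_i(1-s/\mu_i)_+\le\frac1s\sum_i(\mu_i-s)_+=\frac ns\big(\Lambda_k^{(n)}(\mathcal D)-s\big)\,.\qedhere
\]
\end{proof}

Let $\mathcal D$ be a $k$-partition of $\Omega$, and let $\rho=\sqrt s\ge3\sqrt{k/|\Omega|}$. We apply Corollary \ref{corLocal} to each $\rho D_i$, then Proposition \ref{propPacking} and Lemma \ref{lemThreshold}. For every polygonal region $\Pi\supset\rho\Omega$, we obtain
\begin{equation}\label{eqKey}
|\Omega|\,\Lambda_k^{(n)}(\mathcal D)-\Gamma k\ \ge\ c\,\ell(\Pi)-C\,m(\Pi)-|\Pi\setminus\rho\Omega|\,.
\end{equation}
It remains to choose $\Pi$ so that the right-hand side is at least $c\rho\Per(\Omega)$.

\paragraph{Lipschitz domains.}
Consider a grid of closed squares of side $h$. For each square $Q$ meeting $\Omega$, we choose, among the intersections of $Q$ with a closed half-plane that contain $Q\cap\Omega$, one of least area. Let $\Pi_h\supset\Omega$ be the interior of the union of these pieces. Since $O(1/h)$ squares meet $\partial\Omega$, we have $m(\Pi_h)\le C(\Omega)/h$.

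We claim that $|\Pi_h\setminus\Omega|=o(h)$. Fix $\delta>0$. We say that $y\in\partial\Omega$ is \emph{flat} if, in the disk $B_{4h}(y)$, the set $\Omega$ coincides with a half-plane outside the $\delta h$-neighborhood of its boundary line. By Rademacher's theorem, the length of the set of non-flat points tends to $0$ with $h$. A square within distance $h$ of a flat point contributes at most $C\delta h^2$ to $|\Pi_h\setminus\Omega|$. Any other square meeting $\partial\Omega$ has, within distance $h$, an arc of non-flat points of length at least $h$. There are therefore $o(1/h)$ such squares, and the claim follows.

For almost every $x$, the vertical line of abscissa $x$ crosses $\partial\Omega$ transversally at $2N(x)<\infty$ points. By Crofton's formula, we can rotate $\Omega$ so that $\int N(x)\,dx\ge\Per(\Omega)/\pi$.

We now take $h=A/\rho$, with $A$ fixed, and $\Pi=\rho\Pi_h$. Since $\Pi_h$ contains $\Omega$ and lies within distance $2h$ of it, Fatou's lemma gives
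\[
\liminf_{\rho\to\infty}\frac{\ell(\Pi)}{\rho}\ge\frac{\Per(\Omega)}{\pi}\,.
\]
Moreover $m(\Pi)\le C(\Omega)\rho/A$ and $|\Pi\setminus\rho\Omega|=o(\rho)$. Choosing first $A$ and then $k$ large, we deduce the lower bound in \eqref{eqMain} from \eqref{eqKey}.

\paragraph{Convex domains.}
Let $\Omega'=\rho\Omega$, so that $|\Omega'|\ge9k$. For every large integer $j$, there is a convex polygon $\Pi\supset\Omega'$ with at most $Cj$ sides and $|\Pi\setminus\Omega'|\le C|\Omega'|/j^2$. Indeed, the statement is affine invariant. In John's position, it suffices to divide the boundary into $Cj$ arcs whose length and turning are at most $1/j$, and to draw the supporting lines at their ends. We take $j=\lceil|\Omega'|^{1/3}\rceil$, so the last two terms in \eqref{eqKey} are at most $C|\Omega'|^{1/3}$.

Since $\lambda_1(\Omega')\le1$, the minimal width of $\Omega'$ is at least $\pi$. It therefore has a chord of length at least $\pi$ in every direction. We place a diameter horizontally. The length of the vertical chords is concave, so
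\[
\ell(\Pi)\ge\tfrac12\operatorname{diam}\Omega'\ge\frac{\Per(\Omega')}{2\pi}\,.
\]
As $\Per(\Omega')\ge|\Omega'|^{1/2}$, the first term in \eqref{eqKey} dominates once $k$ exceeds a universal constant.

\paragraph{Upper bound.}
We tile the plane by regular hexagons of area $h^2$. Those contained in $\Omega$ cover all points of $\Omega$ at distance more than $2h$ from $\partial\Omega$. For small $h$, their total area is thus at least $|\Omega|-3h\Per(\Omega)$. We define $h$ by $kh^2=|\Omega|-3h\Per(\Omega)$. Then
\[
|\Omega|\,\LL_k^{(n)}(\Omega)\le\frac{\Gamma|\Omega|}{h^2}=\Gamma k+\frac{3\Gamma\Per(\Omega)}{h}\,,
\]
and $h\sim\sqrt{|\Omega|/k}$. This completes the proof.\qed

\section{Flat tori}\label{secTori}

\subsection{Proof of Theorem \ref{thmTorus}}

\paragraph{Lower bound.}
Let $s$ be as in Lemma \ref{lemThreshold}. For $k$ large, the injectivity radius of $\sqrt s\,\Tor$ exceeds $L$, and Corollary \ref{corLocal} applies to each $\sqrt s\,D_i$. We lift the resulting sets periodically to the plane, and apply \eqref{eqRect} in squares whose side tends to infinity. We obtain
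\[
\Gamma k-\beta\sum_i(1-s/\mu_i)_+\le s|\Tor|\,,
\]
and Lemma \ref{lemThreshold} concludes.

\paragraph{Upper bound.}
As in \cite[Section 4]{BL}, we describe a hexagonal tiling of the torus by expressing its periods in the lattice of the centers. We rescale $\Tor$ to have area $k$. Its lattice has a basis $(\mathbf a_0,\mathbf b_0)$, with determinant $k$ and lengths of order $\sqrt k$. The implicit constants below depend on $\Tor$.

Let $\mathcal H$ be the lattice of the tiling by regular hexagons of unit area, with a basis $(\mathbf e_1,\mathbf e_2)$ of determinant one. We set
\[
\mathbf v=\lceil k^{1/6}\rceil\,\mathbf e_1+\mathbf e_2\,,\qquad\mathbf a=j\mathbf v+\mathbf e_1\,,
\]
where the positive integer $j=O(k^{1/3})$ is chosen so that $\big||\mathbf a|-|\mathbf a_0|\big|\le|\mathbf v|$. We rotate $\mathcal H$ so that $\mathbf a$ and $\mathbf a_0$ have the same direction.

Let $\mathbf b_1$ be defined by $\mathbf b_1-\mathbf b_0\perp\mathbf a_0$ and $\det(\mathbf a,\mathbf b_1)=k+j+1$. Then $|\mathbf b_1-\mathbf b_0|=O(k^{1/6})$. Since $(\mathbf v,\mathbf e_1)$ is a basis of $\mathcal H$, there is a point $\mathbf b=\mathbf b_1+x\mathbf v+y\mathbf e_1$ of $\mathcal H$ with $|x|,|y|\le1$. As $\det(\mathbf a,\mathbf v)=1$ and $\det(\mathbf a,\mathbf e_1)=-j$, the integer $k'=\det(\mathbf a,\mathbf b)$ satisfies
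\[
k\le k'\le k+2j+2\,,\qquad\text{and}\qquad|\mathbf a-\mathbf a_0|+|\mathbf b-\mathbf b_0|=O(k^{1/6})\,.
\]

Let $S$ be the linear map sending $(\mathbf a_0,\mathbf b_0)$ to $(\mathbf a,\mathbf b)$. Its singular values $\sigma_1,\sigma_2$ are $1+O(k^{-1/3})$, and $\sigma_1\sigma_2=k'/k=1+O(k^{-2/3})$. The image of the honeycomb by $S^{-1}$ defines a tiling of $\Tor$ by $k'$ congruent hexagons, of which we keep $k$.

Let $\varphi$ be the ground state of the regular hexagon. By symmetry, $\int\nabla\varphi\otimes\nabla\varphi$ is a multiple of the identity. The test function $\varphi\circ S$ then shows that the first eigenvalue of each tile is at most
\[
\Gamma\,\frac{\sigma_1^2+\sigma_2^2}{2}=\Gamma\Big(\sigma_1\sigma_2+\frac{(\sigma_1-\sigma_2)^2}{2}\Big)=\Gamma+O(k^{-2/3})\,.
\]
Multiplying by the area $k$ gives the result.\qed

\subsection{The square torus}

This subsection does not depend on \cite{Zhang}.

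\begin{proof}[Proof of Proposition \ref{propSquare}]
Assume that a tiling as in the statement is minimal. By the pair compatibility condition for minimal partitions (see \cite{HHT} and \cite[Section 4]{BL}), for each edge $E$ there are positive ground states $u_1$ and $u_2$ of the two adjacent tiles such that $u_1-u_2$ solves the eigenvalue equation across $E$.

We lift these tiles to adjacent hexagons $H_1$ and $H_2$ in the plane, and denote by $\sigma$ the reflection in $E$. By the reflection principle, $u_1=u_2\circ\sigma$ near the interior of $E$. By analyticity, this holds in the whole convex set $H_1\cap\sigma(H_2)$.

Let $V$ be an endpoint of $E$. The other sides of $H_1$ and of $\sigma(H_2)$ that start at $V$ lie on the same half-line. If their lengths were different, the far end of the shorter one would be a convex corner of one hexagon and an interior point of a side of the other. The gradient of the common eigenfunction would tend to zero there, while Hopf's lemma says that it does not. The two other edges at $V$ therefore have the same length.

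Since $E$ and $V$ are arbitrary, the tiles are regular hexagons. This is impossible, because the hexagonal lattice has no square sublattice.

Let us now consider a $5$-partition into simply connected domains. We use the covering method of \cite{HH,BL}, with a change of sign in both directions. Each domain lifts homeomorphically to the plane, so its ground state extends to a function satisfying
\[
f(x+1,y)=f(x,y+1)=-f(x,y)\,.
\]
We obtain five such functions, which are non-zero on pairwise disjoint sets. With these boundary conditions, the eigenvalues of the Laplacian are the numbers $\pi^2(i^2+j^2)$, with $i$ and $j$ odd integers. The first four are equal to $2\pi^2$ and the fifth is $10\pi^2$. The min-max principle gives $\Lambda_5^{(1)}\ge10\pi^2$.
\end{proof}

The conjecture of \cite{BL} for $k=5$ is thus reduced to showing that no domain of a minimal $5$-partition winds around the torus. We have not been able to prove this.

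\end{document}
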